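\documentclass[reqno,11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\collar}{\mathscr{C}}
\newcommand{\double}{\mathcal{D}}
\newcommand{\thick}{\mathrm{thick}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\title[Optimal constants for Steklov eigenvalues of hyperbolic surfaces]{Optimal constants in geometric bounds for Steklov eigenvalues of finite volume hyperbolic surfaces}
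\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hassannezhad, M\'etras and Perrin bounded the low Steklov eigenvalues $\sigma_k$ of a hyperbolic surface with geodesic boundary from below, in terms of the length $\ell_k$ of a shortest separating multi-geodesic and the length $\beta$ of the longest boundary component. We prove a stronger inequality, valid for every $k$, and identify the best constants. As $\ell_k\to0$, the lower limit of $\sigma_k|\partial\Sigma|/\ell_k$ is exactly $4/(\pi(|\chi|-k))$, provided that $k=1$ or that $|\chi|-k$ exceeds a universal constant. Some such proviso is necessary. As $\beta\to\infty$, the best constant in front of $e^{-\beta/2}$ is given by an eigenvalue of an explicit Sturm--Liouville operator. We also find the asymptotics of all small Steklov eigenvalues, uniformly in the index and in the boundary lengths. The main tool is a sharp inequality between eigenvalues and multiway cuts of weighted graphs, proved with random spanning forests.
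\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a connected orientable hyperbolic surface of finite volume, bounded by $b\ge1$ closed geodesics. If it has genus $g$ and $p$ cusps, its signature is $(g,b;p)$ and its Euler number satisfies $|\chi|=2g-2+b+p$. We write $\beta$ for the length of its longest boundary component and $L\le b\beta$ for the length of $\partial\Sigma$. The Steklov eigenvalues
\[
0=\sigma_0<\sigma_1\le\sigma_2\le\cdots\nearrow\infty
\]
are the numbers $\sigma$ for which some non-zero harmonic function $f\in H^1(\Sigma)$ has outward normal derivative $\sigma f$ along $\partial\Sigma$. This paper is about how small they can be.

Consider the families of disjoint simple closed geodesics in the interior of $\Sigma$ that cut it into $k+1$ components, all of which meet $\partial\Sigma$. Let $\ell_k$ be the least total length of such a family, with $\ell_k=\infty$ if there is none. By \cite[Lemma 3.1]{HMP}, $\ell_k$ is finite exactly when
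\[
k\le K:=\min\{b,|\chi|\}-1 .
\]

Schoen, Wolpert and Yau \cite{SWY} compared the small Laplace eigenvalues of a closed hyperbolic surface with the analogous lengths. Another proof is due to Dodziuk and Randol \cite{DR}, and Wu and Xue \cite{WX} found the optimal order in the genus for the first eigenvalue. For the Steklov problem, Perrin \cite{Per} obtained a lower bound of order $\ell_k^2$ when the boundary components are short. Hassannezhad, M\'etras and Perrin \cite[Theorem 1.1]{HMP} then proved that, for a universal $c>0$,
\begin{equation}\label{eq:HMP}
\sigma_k\ge\frac{c}{b|\chi|^3}\min\Big\{\frac1{(1+\beta)^2e^\beta},\frac{\ell_k}{\beta}\Big\}\quad(1\le k\le K),
\qquad
\sigma_{K+1}\ge\frac{c}{b\chi^2(1+\beta)^2e^\beta}.
\end{equation}
They raised two questions: what is the optimal power of $|\chi|$, and how does $\sigma_k/\ell_k$ behave as $\ell_k\to0$? More recently, for compact $\Sigma$ and $k<b$, Chakradhar, Colbois and Hassannezhad \cite{CCH} showed that
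\begin{equation}\label{eq:CCH}
\sigma_k\ge\frac{c(b,g)}{k}\min\{e^{-\beta/2},e^{-\beta}\ell_k\}.
\end{equation}

Our aim is to find the best constants in these bounds, and not only their orders of magnitude. Let $0<\nu_1<\nu_2<\cdots$ be the eigenvalues of the Friedrichs extension of
\begin{equation}\label{eq:SL}
\phi\mapsto-\tfrac12(\cosh t\;\phi')'\qquad\text{in }L^2(\R).
\end{equation}
For $k\ge1$, set
\[
d_k:=\begin{cases}|\chi|-k&\text{if }|\chi|-k\ge10^6,\\ \min\{|\chi|-1,10^6\}&\text{otherwise,}\end{cases}
\qquad
j_k:=\begin{cases}2+\Big\lfloor\dfrac{k-b}{\lfloor b/2\rfloor}\Big\rfloor&\text{if }k\ge b\ge2,\\ 1&\text{otherwise.}\end{cases}
\]
Note that $d_1=|\chi|-1$ in all cases.

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that, for every $\Sigma$ as above and every $k\ge1$,
\begin{equation}\label{eq:main}
\frac1{\sigma_k}\le\frac{\pi d_kL}{4\ell_k}+\frac{e^{\beta/2}}{4\nu_{j_k}}+C(1+|\chi|L)\,e^{\beta/4}.
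\end{equation}
If $b=1$, the first two terms on the right can be omitted.
\end{theorem}

A crude consequence is that $\sigma_k\ge\frac{c}{b|\chi|}\min\{e^{-\beta/2},\ell_k/\beta\}$ for all $k\ge1$, which contains \eqref{eq:HMP} and \eqref{eq:CCH}. The point of \eqref{eq:main} is that its two leading coefficients are exact.

\begin{theorem}\label{thm:opt}
Fix a signature $(g,b;p)$ with $b\ge2$.
\begin{itemize}
\item[(i)] Let $1\le k\le K$, and assume that $k=1$ or $|\chi|-k\ge10^6$. Among surfaces with any prescribed total boundary length $L$,
\[
\liminf_{\ell_k\to0}\frac{\sigma_k}{\ell_k}=\frac{4}{\pi(|\chi|-k)L}.
\]
\item[(ii)] Let $k\ge1$ and $(g,b;p)\ne(0,3;0)$. Then
\[
\inf\sigma_k=(4\nu_{j_k}+o(1))\,e^{-\beta/2}\qquad\text{as }\beta\to\infty,
\]
where the infimum is over the surfaces with the given value of $\beta$ and with $\ell_k\ge1/\beta$. The last condition is automatic for $k>K$.
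\end{itemize}
\end{theorem}

Since $|\chi|-K\ge2g+p-1$, part (i) covers every $k\le K$ once $2g+p>10^6$, whatever the value of $b$. The threshold $10^6$ has not been optimised, but it cannot be removed: the formula in (i) is false for $k=2$ in signature $(0,6;0)$. In the cases excluded from (i) we do not determine the lower limit, and only bound it from both sides. See Remark \ref{rem:small}.

We can also describe the small eigenvalues of each individual surface. A \emph{neck} is a geodesic of length less than $1/10$ which is either a simple closed curve in the interior of $\Sigma$ or a simple arc orthogonal to $\partial\Sigma$ at both ends. Necks are pairwise disjoint. Let $G_\Sigma$ be the graph whose vertices $v$ are the components $\Sigma_v$ of their complement and whose edges $e$ are the necks. Its eigenvalues are those of the quotient
\[
\sum_{e=vv'}\frac{|e|}{\pi}(u_v-u_{v'})^2\Big/\sum_v|\Sigma_v\cap\partial\Sigma|\,u_v^2 .
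\]
List these eigenvalues together with the numbers $\nu_j|a|$, where $j\ge1$ and $a$ runs over the necks that are arcs. Let $0=\mu_0<\mu_1\le\cdots$ be the result, with $\mu_k=\infty$ once the list is exhausted.

\begin{theorem}\label{thm:asym}
\begin{itemize}
\item[(i)] There are universal $c,C>0$ such that, for all $k\ge1$,
\[
c\,\chi^{-2}\min\{\mu_k,1\}\le\sigma_k\le C\mu_k .
\]
\item[(ii)] For every $\eta>0$ there is $\sigma_*>0$, depending only on $\eta$ and $\chi$, such that for all $k\ge1$,
\[
\min\{\sigma_k,\mu_k\}\le\sigma_*\quad\Longrightarrow\quad(1+\eta)^{-1}\mu_k\le\sigma_k\le(1+\eta)\mu_k .
\]
\end{itemize}
\end{theorem}

Unlike those in the two-sided estimates of \cite{HMP,Per}, these constants do not depend on the boundary lengths. If the signature and the boundary lengths are fixed and $\ell_k\to0$, then (ii) says that $\sigma_k$ is asymptotic to the $k$-th eigenvalue of $G_\Sigma$. This is the Steklov analogue of results of Colbois \cite{Col} and Burger \cite{Bur}. Related graphs occur in work of Wentworth \cite{Wen} and of Jin and Wang \cite{JW} on the Steklov determinant. The numbers $\nu_j|a|$ come from thin strips between boundary geodesics. Sturm--Liouville limits of this kind are known for Euclidean dumbbells \cite{BHM}.

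To prove these results, we split the inverse of the Dirichlet-to-Neumann map into a graph part, a strip part and a remainder. The remainder is estimated by chaining local inequalities over the thick part, in the spirit of \cite{DR,HMP,WX}. Most of the work goes into the graph part. There we prove a sharp inequality between the $k$-th eigenvalue and the cheapest cut into $k+1$ parts (Proposition \ref{prop:graph}). For $k=1$ it is a relative of Fiedler's bound in terms of edge connectivity \cite{Fie}. Its proof uses Kirchhoff's formula, a greedy choice of cuts as in \cite{SV}, and the random forests studied in \cite{AG}.

Section \ref{sec:prel} sets up the splitting and recalls the facts about graphs that we need. Section \ref{sec:main} contains the graph inequality and the proof of Theorem \ref{thm:main}. Theorems \ref{thm:asym} and \ref{thm:opt} are proved in Section \ref{sec:asym}.

\section{Preliminaries}\label{sec:prel}

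The letters $c$ and $C$ denote positive universal constants whose values may change. We write $E(f;\Omega)=\int_\Omega|\nabla f|^2$ and $E(f)=E(f;\Sigma)$, and $\|f\|$ is the norm in $L^2(\partial\Sigma)$.

\subsection*{Steklov problem}
We refer to \cite[Section 2]{HMP} for the basic theory in finite volume. The counting function $N(\sigma)=\#\{k\ge0:\sigma_k\le\sigma\}$ is the largest dimension of a subspace of $H^1(\Sigma)$ on which $E(f)\le\sigma\|f\|^2$.

Zero is isolated in the Laplace spectrum of the double $\double\Sigma$, so $E$ makes $\cH=H^1(\Sigma)/\R$ a Hilbert space. Let $\iota:\cH\to L^2(\partial\Sigma)$ be the compact operator sending $f$ to its trace minus the mean of its trace. For a closed subspace $\cV\subset\cH$ with orthogonal projection $\Pi_\cV$, put $R_\cV=\iota\Pi_\cV\iota^*$. We denote by $\kappa_k(R)$ the $k$-th largest eigenvalue of a compact operator $R\ge0$. The numbers $\kappa_k(R_\cV)$ are the max-min values of $\|\iota f\|^2/E(f)$ on $\cV$. In particular,
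\[
\kappa_k(R_\cH)=1/\sigma_k .
\]
The operator $R_\cV$ is additive over orthogonal sums of subspaces. We shall combine this with Weyl's inequality
\begin{equation}\label{eq:weyl}
\kappa_{i+j+1}(R+R')\le\kappa_{i+1}(R)+\kappa_{j+1}(R').
\end{equation}

\subsection*{Thick-thin decomposition}
From now on, an \emph{arc} is a neck that is not closed. A boundary component is \emph{short} if its length is less than $1/10$. If $e$ is a neck or a short boundary component, define $w_e$ and $\collar_e$ by
\[
|e|\cosh w_e=\tfrac12,\qquad\collar_e=\{x\in\Sigma:\dist(x,e)<w_e\}.
\]
Then $2<w_e\le\log(1/|e|)$. Let $\Sigma_\thick$ be what remains after removing the sets $\collar_e$ and the cusp regions bounded by horocycles of length $1$.

Each $e$ lies on a simple closed geodesic of $\double\Sigma$ of length $|e|$ or $2|e|$, whose standard collar has width greater than $w_e+\log2$. Conversely, a primitive closed geodesic of $\double\Sigma$ shorter than $1/10$ is simple and is equal to or disjoint from its mirror image. So, up to reflection, it arises in this way. The Collar Theorem \cite[Theorems 4.1.6 and 4.4.6]{Bus} therefore gives the following.
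\begin{itemize}
\item There are at most $3|\chi|$ sets $\collar_e$. They and the cusp regions are disjoint, and remain so when widened by $1/2$.
\item On $\collar_e$ the metric is $\dd t^2+\cosh^2t\dd s^2$, where $|t|<w_e$ for a neck and $0\le t<w_e$ for a boundary component. If $e$ is closed, then $s\in\R/|e|\mathbb Z$. For an arc $a$ we have $s\in[0,|a|]$, and the \emph{strip} $\collar_a$ meets $\partial\Sigma$ in the two sides $s=0$ and $s=|a|$, each of length $2w_a$.
\item The injectivity radius of $\double\Sigma$ is at least $1/20$ on $\Sigma_\thick$. Each $\Sigma_v\cap\Sigma_\thick$ is connected, being a retract of $\Sigma_v$.
\end{itemize}
An arc crosses the standard half-collar of a boundary component at each of its ends. Hence
\begin{equation}\label{eq:arc}
|a|\ge2\arsinh\frac1{\sinh(\beta/2)}=4\artanh e^{-\beta/2}\ge4e^{-\beta/2}.
\end{equation}

Let $\bar f_e(t)$ be the mean of $f(t,\cdot)$ in $\collar_e$. In a strip, $|f(t,s)-\bar f_a(t)|^2\le|a|\int|\partial_sf|^2\dd s$ and $|a|\cosh t\le1/2$. It follows that
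\begin{equation}\label{eq:strip}
\int_{\partial\Sigma\cap\collar_a}(f-\bar f_a)^2\le E(f;\collar_a).
\end{equation}
The next lemma deals with the part $\partial_0\Sigma$ of $\partial\Sigma$ that lies outside the strips.

\begin{lemma}\label{lem:thick}
We have $|\partial_0\Sigma|\le C|\chi|$. For every $f\in H^1(\Sigma)$ there are compact intervals $I_v$ such that $I_v$ contains $\bar f_e(\pm w_e)$ whenever the end $\{t=\pm w_e\}$ of $\collar_e$ lies in $\Sigma_v$, and
\[
\sum_v|I_v|\le C\sqrt{|\chi|E(f)},\qquad
\sum_v\int_{\Sigma_v\cap\partial_0\Sigma}\dist(f,I_v)^2\le CE(f).
\]
\end{lemma}

\begin{proof}
Extend $f$ evenly to $\double\Sigma$ and let $\rho=10^{-3}$. We use two kinds of \emph{patches} in $\double\Sigma$: the discs of radius $2\rho$ centred at the points of a maximal $\rho$-separated subset of $\Sigma_\thick$, and the annuli $\{|t\mp w_e|<1/2\}$ around the ends of the $\collar_e$. The discs are embedded, and each meets $\partial\Sigma$ in at most one geodesic segment. The annuli are uniformly bi-Lipschitz to a fixed flat cylinder. Comparing areas shows that there are at most $C|\chi|$ patches and that each meets at most $C$ others. The discs cover $\partial_0\Sigma$ except for the short boundary components, so $|\partial_0\Sigma|\le C|\chi|$.

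If $U$ is a disc, let $f_U$ be the mean of $f$ on $U$ and put $\gamma_U=U\cap\partial\Sigma$. If $U$ is an annulus, let $\gamma_U$ be its central circle and $f_U$ the mean of $f$ on $\gamma_U$. The Poincar\'e and trace inequalities give
\begin{equation}\label{eq:patch}
\int_U(f-f_U)^2+\int_{\gamma_U}(f-f_U)^2\le CE(f;U).
\end{equation}
Call $U$ and $U'$ adjacent if $U\cap U'$ contains a disc of radius $\rho$. In that case \eqref{eq:patch} gives $(f_U-f_{U'})^2\le CE(f;U\cup U')$. The patches centred in $\Sigma_v$ form a connected family under adjacency. Let $I_v$ be the convex hull of their values $f_U$. Summing $|f_U-f_{U'}|$ over adjacent pairs and applying the Cauchy--Schwarz inequality proves the bound on $\sum|I_v|$.

On $\partial\Sigma\cap\Sigma_\thick$, the last estimate follows from \eqref{eq:patch}. For a short boundary component $B$, combine \eqref{eq:patch} for its annulus with
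\[
\int\big(f(0,s)-f(w_B,s)\big)^2\dd s\le\Big(\int_0^\infty\frac{\dd t}{\cosh t}\Big)E(f;\collar_B).\qedhere
\]
\end{proof}

\subsection*{Splitting the energy space}
Given a function $u$ on the vertices of $G_\Sigma$, let $d_eu$ be its increment along $e$ in the direction of increasing $t$. Define a continuous function $\hat u$ on $\Sigma$ as follows. Outside the collars of the necks, it equals $u_v$ on $\Sigma_v$. In the collar of a neck, it depends only on $t$ and $\cosh t\;\hat u'$ is constant. A direct computation gives, for $f\in H^1(\Sigma)$,
\begin{equation}\label{eq:pair}
\int_\Sigma\nabla f\cdot\nabla\hat u=\sum_e\hat c_e\,d_eu\,\big(\bar f_e(w_e)-\bar f_e(-w_e)\big),\qquad\hat c_e=\frac{|e|}{2\arccos(2|e|)}.
\end{equation}
In particular $E(\hat u)=\sum\hat c_e(d_eu)^2$. Note that
\begin{equation}\label{eq:res}
0\le\frac{\pi}{|e|}-\frac1{\hat c_e}\le5 .
\end{equation}

Let $\cG\subset\cH$ be the space of all $\hat u$. For an arc $a$, let $\cS_a$ consist of the functions $\phi(t)$ on $\collar_a$ with $\phi\in H^1_0(-w_a,w_a)$, extended by zero. By \eqref{eq:pair} these spaces are mutually orthogonal. Writing $\cS=\bigoplus_a\cS_a$ and $\cZ=(\cG\oplus\cS)^\perp$, we have
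\[
R_\cH=R_\cG+R_\cS+R_\cZ .
\]

\begin{lemma}\label{lem:rem}
We have $\kappa_1(R_\cZ)\le C(1+|\chi|L)$. If $0<\tau\le1/10$ and $q$ is the number of arcs shorter than $\tau$, then $\kappa_{2q+1}(R_\cZ)\le C\chi^2\log(1/\tau)$.
\end{lemma}

\begin{proof}
Let $f\in\cZ$. We claim that $I=\bigcup_vI_v$ is an interval. Otherwise there is a number $y\notin I$ with some of the $I_v$ on each side. Take for $u$ the indicator function of the set of $v$ with $I_v\subset(y,\infty)$. Then all terms in \eqref{eq:pair} are non-negative, and one is positive because $G_\Sigma$ is connected. This contradicts $f\perp\cG$.

Lemma \ref{lem:thick} now gives $|I|^2\le C|\chi|E(f)$. Since $f\perp\cS_a$, the function $\cosh t\;\bar f_a'$ is constant. So $\bar f_a$ is monotone and takes its values in $I$. Add a constant to $f$ so that $0\in I$. By \eqref{eq:strip} and Lemma \ref{lem:thick},
\[
\|\iota f\|^2\le\|f\|^2\le CE(f)+2L|I|^2 ,
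\]
which is the first claim.

For the second, pass to the subspace, of codimension at most $2q$, on which all the numbers $\bar f_a(\pm w_a)$ with $|a|<\tau$ are equal. Choose the constant so that they vanish. Then $\bar f_a=0$ for these arcs, so $L$ can be replaced above by $|\partial_0\Sigma|+\sum_{|a|\ge\tau}4w_a\le C|\chi|\log(1/\tau)$.
\end{proof}

Let $\nu_j(w)$ be the Dirichlet eigenvalues of \eqref{eq:SL} on $(-w,w)$. They decrease to $\nu_j$ as $w\to\infty$. The eigenvalues of $E(\phi)/\|\phi\|^2$ on $\cS_a$ are $|a|\nu_j(w_a)$. Since $\|\iota\phi\|\le\|\phi\|$, we get
\begin{equation}\label{eq:Sa}
\kappa_j(R_{\cS_a})\le\frac1{\nu_j|a|}.
\end{equation}

\begin{lemma}\label{lem:SL}
We have $cj^2\le\nu_j\le\nu_j(1)\le Cj^2$, and $\nu_j/j^2$ converges as $j\to\infty$. Moreover, $\nu_j(w)/\nu_j\to1$ as $w\to\infty$, uniformly in $j$.
\end{lemma}

\begin{proof}
Put $y=\int_0^t\cosh^{-1/2}$ and $\psi=\phi\cosh^{1/4}t$. The eigenvalue equation becomes $-\psi_{yy}+Q\psi=2\nu\psi$, where $Q=\frac14\cosh t-\frac1{16}\sinh t\tanh t$ lies between $0$ and $\cosh t$. With $Y_w=\int_{-w}^w\cosh^{-1/2}$, this gives
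\[
(\pi j/Y_w)^2\le2\nu_j(w)\le(\pi j/Y_w)^2+\cosh w .
\]
All the claims follow, since $Y_\infty<\infty$ and $\nu_j(w)\searrow\nu_j$ for each $j$.
\end{proof}

\subsection*{Weighted graphs}
A \emph{weighted graph} $G$ is a finite connected multigraph with conductances $c_e>0$ and vertex masses $m_v\ge0$ of total mass $L>0$. We write $|G|$ for its number of vertices, and
\[
\cE(u)=\sum_ec_e(d_eu)^2,\qquad\|u\|_m^2=\sum_vm_vu_v^2 .
\]
The eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ are the min-max values of $\cE(u)/\|u\|_m^2$, and $N_G(\lambda)$ is the number of those not exceeding $\lambda$. A vertex or set of vertices is \emph{massive} if its mass is positive. Thus $\lambda_k<\infty$ exactly when there are more than $k$ massive vertices.

For a set $A$ of vertices, $c(\partial A)$ is the total conductance of the edges leaving $A$. We put $y_A=1_A-m(A)/L$, so that
\[
\|y_A\|_m^2=\frac{m(A)(L-m(A))}{L}\le\frac L4 .
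\]
Let $\cut_k(G)$ be the least total conductance of a set of edges whose deletion leaves at least $k+1$ massive components. An optimal set leaves exactly $k+1$ components, all massive, since otherwise one of its edges could be restored.

For a function $\xi$ on the vertices with $\sum\xi_v=0$, put $r(\xi)=\sup_u(\sum\xi_vu_v)^2/\cE(u)$. The effective resistance between two vertices is $r(v,v')=r(1_v-1_{v'})$. For a spanning forest $F$, let $c_F$ be the product of its conductances. We use the max-flow min-cut theorem and the following classical facts; see \cite{LP,Cha}.
\begin{itemize}
\item \emph{Thomson's principle.} The number $r(\xi)$ is the minimum of $\sum J_e^2/c_e$ over the flows $J$ with divergence $\xi$. The minimiser is acyclic.
\item \emph{Kirchhoff's formula.} We have $r(v,v')=\sum_Fc_F/\sum_Tc_T$. Here $T$ runs over the spanning trees, and $F$ over the spanning forests with two components that separate $v$ from $v'$.
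\item \emph{The matrix-forest theorem.} With $F$ running over all spanning forests and $D$ over the components of $F$,
\begin{equation}\label{eq:forest}
\sum_Fc_F\prod_D\big(z\,m(D)\big)=\mathrm{const}\cdot\prod_{\lambda_j<\infty}(z+\lambda_j).
\end{equation}
Both sides equal the determinant of the form $\cE+z\|\cdot\|_m^2$.
\end{itemize}

Let $T$ be a random spanning tree, chosen with probability proportional to $c_T$. For $e\in T$, let $A_e$ be the vertex set of either component of $T-e$. A forest with two components $A$ and $A^c$ is completed to a tree by precisely the edges leaving $A$. So Kirchhoff's formula says that
\begin{equation}\label{eq:tree}
r(\xi)=\Ex\sum_{e\in T}\frac{\big(\sum_{v\in A_e}\xi_v\big)^2}{c(\partial A_e)}
\end{equation}
for $\xi=1_v-1_{v'}$. A quadratic form on $\{\sum\xi_v=0\}$ is determined by its values on these vectors, so \eqref{eq:tree} holds for all $\xi$.

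The Green operator $\Gamma$ acts on the functions of mean zero in $L^2(m)$ and is defined by $\langle\Gamma h,h\rangle_m=r(mh)$. Its eigenvalues are $1/\lambda_1\ge1/\lambda_2\ge\cdots$, and by \eqref{eq:tree},
\begin{equation}\label{eq:green}
\langle\Gamma h,h\rangle_m=\Ex\sum_{e\in T}\frac{\langle y_{A_e},h\rangle_m^2}{c(\partial A_e)}.
\end{equation}

\section{Proof of the main result}\label{sec:main}

We first prove the counterpart of Theorem \ref{thm:main} for graphs. Let $G$ be a weighted graph with $n$ vertices and total mass $L$, and suppose that $\lambda_k<\infty$.

\begin{lemma}\label{lem:trace}
There are numbers $0<s_1\le\dots\le s_k$ such that $\cut_j(G)\le s_1+\dots+s_j$ for all $j\le k$, and
\[
s_1+\dots+s_k\le\lambda_k\,\Ex\sum_{e\in T}\|y_{A_e}\|_m^2\min\Big\{1,\frac{s_k}{c(\partial A_e)}\Big\}.
\]
In particular, $\cut_k(G)\le\frac14(n-1)L\lambda_k$.
\end{lemma}

\begin{proof}
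Choose sets of vertices $X_1,\dots,X_k$ one after another. The set $X_i$ minimises $c(\partial X)$ among the sets $X$ for which $y_X$ is not in the span of $y_{X_1},\dots,y_{X_{i-1}}$ in $L^2(m)$. Put $s_i=c(\partial X_i)$. If we delete the edges leaving $X_1,\dots,X_j$, the functions $1,1_{X_1},\dots,1_{X_j}$ are constant on the remaining components. They are independent in $L^2(m)$, so at least $j+1$ components are massive. This proves the bound on $\cut_j(G)$.

In the span of the first $k$ eigenvectors of $\Gamma$, choose orthonormal vectors $h_k,h_{k-1},\dots,h_1$, in this order, with $h_i\perp y_{X_1},\dots,y_{X_{i-1}}$. This is possible because $h_i$ is subject to $(k-i)+(i-1)<k$ linear conditions. If $\langle y_A,h_i\rangle_m\ne0$, then $c(\partial A)\ge s_i$ by the choice of $X_i$. Hence \eqref{eq:green} gives
\[
\frac{s_i}{\lambda_k}\le s_i\langle\Gamma h_i,h_i\rangle_m\le\Ex\sum_{e\in T}\langle y_{A_e},h_i\rangle_m^2\min\Big\{1,\frac{s_k}{c(\partial A_e)}\Big\}.
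\]
Now sum over $i$ and use Bessel's inequality.
\end{proof}

\begin{lemma}\label{lem:split}
Delete from $G$ a set of edges of total conductance $\omega$. Let $H_1,H_2,\dots$ be the massive components of the result, and put $k_i=N_{H_i}(\lambda_k(G))-1$. Then
\[
\sum_i(k_i+1)\ge k+1,\qquad\cut_k(G)\le\omega+\sum_i\cut_{k_i}(H_i),\qquad|H_i|-k_i\le n-k .
\]
\end{lemma}

\begin{proof}
Deleting edges lowers $\cE$, so the first inequality follows from the min-max principle. The second follows from the first. So does the third, because $k_j+1\le|H_j|$ for $j\ne i$.
\end{proof}

\begin{proposition}\label{prop:graph}
We have
\[
\cut_k(G)\le\tfrac14\max\{n-k,10^6\}\,L\lambda_k .
\]
\end{proposition}

\noindent\textit{Sketch of the proof.} The extremal graph is a path with $n-k$ edges and half of the mass at each end, to which $k-1$ light vertices are very weakly attached. If $k/n$ is small, a counterexample would almost give equality in Lemma \ref{lem:trace}. Most of the cuts $A_e$ would then halve the mass. Two such cuts of the same tree enclose little mass, and this forces $\cut_{k-1}$ to be much smaller than $\cut_k$. The graph therefore resembles the extremal one, and we get a contradiction by contracting its main part. If $k/n$ is not small, a random forest provides a set of bounded size that is cheap to remove, and we use induction.

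\begin{proof}[Proof of Proposition \ref{prop:graph}]
We argue by induction on $n$. By Lemma \ref{lem:trace} we may assume that $k\ge2$. Scale the masses so that $L=1$, and write $\lambda=\lambda_k$, $\cut_j=\cut_j(G)$ and $\eta=(k-1)/(n-1)$.

\medskip
\noindent\textbf{Case 1: $\eta\le10^{-5}$.} Put $d=n-k$ and suppose, for a contradiction, that
\begin{equation}\label{eq:contra}
\cut_k>\lambda d/4 .
\end{equation}

\smallskip
\noindent\emph{Step 1: the ratio $x=\cut_{k-1}/\cut_k$ is less than $1/64$.}
Scale the conductances so that $\lambda=4/(n-1)$. Then \eqref{eq:contra} reads $\cut_k>1-\eta$. Choose the tree $T$ as before, and then an edge $e\in T$ uniformly. Put
\[
\delta_e=|1-2m(A_e)|,\qquad\zeta_e=\max\{0,1-s_k/c(\partial A_e)\}.
\]
Since $4\|y_{A_e}\|_m^2=1-\delta_e^2$, Lemma \ref{lem:trace} gives
\begin{equation}\label{eq:near}
1-\eta<\cut_k\le s_1+\dots+s_k\le\Ex\big[(1-\delta_e^2)(1-\zeta_e)\big]\le1 .
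\end{equation}
Hence $\Ex\,\delta_e\le\sqrt\eta$ and $\Ex\,\zeta_e\le\eta$.

Let $Y=\frac\lambda2\sum_{e'\in T}(\delta_e+\delta_{e'})$. Then $Y\ge2\delta_e$ and $\Ex\,Y=4\,\Ex\,\delta_e\le4\sqrt\eta$. Let $\bar Y$ be the conditional expectation of $Y$ given the partition $\{A_e,A_e^c\}$. We claim that
\begin{equation}\label{eq:claim}
\cut_k\le c(\partial A_e)+\bar Y .
\end{equation}
If $\delta_e=1$, this holds because $\bar Y\ge2$. Otherwise both parts are massive. Given the partition, the two components of $T-e$ are distributed as the random spanning trees of the subgraphs induced on $A_e$ and $A_e^c$. For $e'\ne e$ in $T$, the forest $T-e-e'$ has three components. The outer two have masses at least $(1-\delta_e)/2$ and $(1-\delta_{e'})/2$, so the middle one has mass at most $(\delta_e+\delta_{e'})/2$. This middle component is one side of the cut that $e'$ defines in its induced subgraph. The squared norm of the corresponding vector $y$ in that subgraph is therefore at most $(\delta_e+\delta_{e'})/2$. Now \eqref{eq:claim} follows from Lemma \ref{lem:split}, with Lemma \ref{lem:trace} applied to the two subgraphs.

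As $\cut_k\le1$, we may replace $c(\partial A_e)$ in \eqref{eq:claim} by $\min\{c(\partial A_e),1\}$, which is at most $s_k+\zeta_e$. Taking expectations gives $\cut_k\le s_k+\eta+4\sqrt\eta$. By \eqref{eq:near},
\[
\cut_{k-1}\le s_1+\dots+s_{k-1}\le1-s_k\le2\eta+4\sqrt\eta .
\]
Thus $0<x\le(2\eta+4\sqrt\eta)/(1-\eta)<1/64$.

\smallskip
\noindent\emph{Step 2: the main part of $G$.}
Delete an optimal set of edges for $\cut_{k-1}$, leaving $k$ components. By Lemma \ref{lem:split}, one of them, say $H$, has $\lambda_1(H)\le\lambda$. Clearly $|H|\le d+1$. Every cut of $H$ that separates two massive vertices has conductance at least $\gamma:=\cut_k-\cut_{k-1}$. By \eqref{eq:contra},
\begin{equation}\label{eq:gamma}
\frac{d}{4\gamma}<\frac1{(1-x)\lambda}.
\end{equation}
Fix a massive vertex $v_0$ of $H$. Let $S$ be the set of vertices of $H$ that are not separated from $v_0$ by any cut of $H$ of conductance less than $\gamma/2$. It contains all massive vertices of $H$.

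Let $v\ne v'$ be massive vertices of $H$. By the max-flow min-cut theorem, there is an acyclic flow $J$ in $H$ from $v$ to $v'$, of value $\gamma$, with $|J_e|\le c_e$. Decompose it into paths. The amount leaving any vertex is at most $\gamma$, and nothing leaves $v'$. The amount leaving a vertex outside $S$ is at most $\gamma/2$, because every path through it crosses a fixed cut of conductance less than $\gamma/2$. By Thomson's principle,
\[
r_H(v,v')\le\frac1{\gamma^2}\sum_e|J_e|\le\frac{|S|-1+\frac12(|H|-|S|)}{\gamma}\le\frac{|S|-1+d}{2\gamma}.
\]
A function whose oscillation on the massive vertices of $H$ is $\theta$ lies within $\frac\theta2\sqrt{m(H)}$ of a constant in $L^2(H,m)$. Therefore
\[
\frac1\lambda\le\frac1{\lambda_1(H)}\le\frac{m(H)}4\cdot\frac{|S|-1+d}{2\gamma}.
\]
With \eqref{eq:gamma}, this gives $1-x<m(H)\cdot\frac{|S|-1+d}{2d}$. Both factors on the right are at most $1$, so
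\begin{equation}\label{eq:small}
1-m(H)<x,\qquad n-|S|<k-1+2xd .
\end{equation}

We need two more estimates. By \eqref{eq:green}, the trace of the Green operator of $H$ is at most $d/(4\gamma)$, and its top eigenvalue is at least $1/\lambda$. By \eqref{eq:tree}, the resistance in $H$ between two points of $S$ is at most $2d/\gamma$. Using \eqref{eq:gamma}, we obtain
\begin{equation}\label{eq:two}
\frac1{\lambda_2(H)}\le\frac{x}{(1-x)\lambda},\qquad\max_{v,v'\in S}r_H(v,v')\le\frac8{(1-x)\lambda}.
\end{equation}

\smallskip
\noindent\emph{Step 3: contracting $S$.}
There is a space of dimension $k+1$ on which $\cE(u)\le\lambda\|u\|_m^2$. It has a subspace $U$ of dimension $k-1$ whose elements, restricted to $H$, are orthogonal to the constants and to a $\lambda_1(H)$-eigenfunction. For $u\in U$, let $u'$ be the function on $G$ that equals $u$ on $S$ and is harmonic elsewhere. Since $u$ has mean zero on $H$, \eqref{eq:two} and the maximum principle give
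\[
\sum_{v\in H}m_vu_v^2\le\frac{x\,\cE(u)}{(1-x)\lambda},\qquad\max|u'|^2\le\frac{8\,\cE(u)}{(1-x)\lambda}.
\]
By \eqref{eq:small}, $\|u'\|_m^2\le\frac{9x}{1-x}\cE(u)/\lambda\le\cE(u)/(4\lambda)$. So the function $u''=u-u'$, which vanishes on $S$, satisfies
\[
\|u''\|_m^2\ge\frac{\cE(u)}{4\lambda}\ge\frac{\cE(u'')}{4\lambda}.
\]
In particular, $u\mapsto u''$ is injective on $U$.

Let $G/S$ be obtained by merging $S$ into one vertex, of mass $m(H)$. By the Cauchy--Schwarz inequality, the variance of $u''$ is at least $m(H)\|u''\|_m^2$. Hence $\lambda_{k-1}(G/S)\le4\lambda/m(H)$. A spanning tree of $G/S$ has $n-|S|$ edges. Since $m(H)>1/2$, every set $A$ of vertices of $G/S$ has $\|y_A\|_m^2\le m(H)(1-m(H))$. Lemma \ref{lem:trace} and \eqref{eq:small} now give
\[
\frac{x\lambda d}4<\cut_{k-1}\le\cut_{k-1}(G/S)\le4\lambda(1-m(H))(n-|S|)\le4\lambda x(k-1+2xd).
\]
As $x<1/64$, it follows that $d<32(k-1)$. This contradicts $\eta\le10^{-5}$.

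\medskip
\noindent\textbf{Case 2: $\eta>10^{-5}$.} Choose a spanning forest $F$ with probability $\mathbb P(F)$ proportional to $c_F\prod_D(\lambda m(D))$. The logarithmic derivative of \eqref{eq:forest} at $z=\lambda$ shows that the expected number of components is
\[
\sum_j\frac{\lambda}{\lambda+\lambda_j}\ge\frac{k+1}2 .
\]
If $\mathbb P(F)>0$ and an edge $e$ joins two components $D\ne D'$ of $F$, then
\[
\mathbb P(F+e)=\mathbb P(F)\Big(\frac{c_e}{\lambda m(D)}+\frac{c_e}{\lambda m(D')}\Big).
\]
Sum this over all such pairs $(F,e)$. Each forest occurs as $F+e$ at most $n$ times, so $\Ex\sum_Dc(\partial D)/(\lambda m(D))\le n$. Also $\sum_D|D|=n$. Consequently some connected massive set $D$ satisfies
\[
\frac{4c(\partial D)}{\lambda m(D)}+|D|\le\frac{10n}{k+1}\le10^6 .
\]
Delete the edges leaving $D$ and apply Lemma \ref{lem:split}. Use Lemma \ref{lem:trace} on $D$ and the induction hypothesis on the other massive components. This gives
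\[
\cut_k\le c(\partial D)+\frac\lambda4|D|\,m(D)+\frac\lambda4\max\{n-k,10^6\}(1-m(D))\le\frac\lambda4\max\{n-k,10^6\}.\qedhere
\]
\end{proof}

We now return to surfaces.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call an arc \emph{critical} if $w_a>\beta/4$. The sides of its strip are then longer than $\beta/2$. So each boundary component contains at most one endpoint of a critical arc. If there are $q$ critical arcs, they join $q$ disjoint pairs of boundary components, and $q\le\lfloor b/2\rfloor$. Every other arc satisfies
\begin{equation}\label{eq:noncrit}
|a|=\frac1{2\cosh w_a}\ge\tfrac12e^{-\beta/4}.
\end{equation}
Write $\cS=\cS'\oplus\cS''$, where $\cS'$ is the sum of the $\cS_a$ over the critical arcs. Let $\cG'\subset\cG$ consist of the $\hat u$ with $d_au=0$ for all arcs $a$, and let $\cG''$ be its orthogonal complement in $\cG$.

We first show that
\begin{equation}\label{eq:err}
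\kappa_1(R_{\cG''}+R_{\cS''}+R_\cZ)\le C(1+|\chi|L)e^{\beta/4}.
\end{equation}
For $R_\cZ$ this is Lemma \ref{lem:rem}. On $\cS''$ we have $\|\phi\|^2\le2\nu_1^{-1}e^{\beta/4}E(\phi)$, by \eqref{eq:noncrit} and the disjointness of the strips. Now let $\hat u\in\cG''$, let $\min u\le y<\max u$, and put $A=\{u>y\}$. By \eqref{eq:pair}, $\hat u$ is not orthogonal to $\widehat{1_A}$. So $\widehat{1_A}\notin\cG'$, which means that some arc leaves $A$. Regard $1_A$ as a step function on a boundary component containing an endpoint of this arc. It has at least two jumps, each at an endpoint of an arc leaving $A$. At most one of these endpoints belongs to a critical arc. Thus every level $y$ is crossed by a non-critical arc, and by \eqref{eq:res} and \eqref{eq:noncrit},
\[
(\max u-\min u)^2\le\Big(\sum_{a\text{ non-critical}}|d_au|\Big)^2\le E(\hat u)\sum_{a\text{ non-critical}}\frac\pi{|a|}\le C|\chi|e^{\beta/4}E(\hat u).
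\]
Since $\|\iota\hat u\|^2\le L(\max u-\min u)^2$, this proves \eqref{eq:err}.

It remains to bound $\kappa_k(R_{\cG'}+R_{\cS'})$ by the first two terms of \eqref{eq:main}. Impose $j-1$ linear conditions in each critical strip, as for \eqref{eq:Sa}. Together with \eqref{eq:arc}, this gives
\begin{equation}\label{eq:crit}
\kappa_{q(j-1)+1}(R_{\cS'})\le\frac{e^{\beta/2}}{4\nu_j},\qquad j\ge1 .
\end{equation}

Suppose that $k<b$. Let $G'$ be obtained from $G_\Sigma$ by contracting the arcs and giving the closed necks the conductances $\hat c_e$. Then $\kappa_k(R_{\cG'})=1/\lambda_k(G')$. The vertices of $G'$ are the components of $\Sigma$ cut along the closed necks. Each has negative Euler number, so $|G'|\le|\chi|$. If $\lambda_k(G')<\infty$, an optimal set of edges for $\cut_k(G')$ is one of the families in the definition of $\ell_k$. Hence $\cut_k(G')\ge\ell_k/\pi$ by \eqref{eq:res}. Since $d_k=\min\{|\chi|-1,\max\{|\chi|-k,10^6\}\}$, Lemma \ref{lem:trace} and Proposition \ref{prop:graph} give
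\[
\kappa_k(R_{\cG'})\le\frac{\pi d_kL}{4\ell_k}.
\]
We conclude by \eqref{eq:weyl} and the case $j=1$ of \eqref{eq:crit}.

Suppose that $k\ge b$. A function in $\cG'$ is constant on each boundary component, and takes the same value on two components joined by an arc. So $R_{\cG'}$ has rank at most $b-q-1$. If $b=1$, then $R_{\cG'}=R_{\cS'}=0$. If $b\ge2$, the definition of $j_k$ gives
\[
k\ge b+q(j_k-2)=(b-q-1)+q(j_k-1)+1 .
\]
By \eqref{eq:weyl} and \eqref{eq:crit}, $\kappa_k(R_{\cG'}+R_{\cS'})\le e^{\beta/2}/(4\nu_{j_k})$.
\end{proof}

\section{Asymptotics and optimality}\label{sec:asym}

In this section $\cE$ and $\|\cdot\|_m$ refer to $G_\Sigma$, with conductances $|e|/\pi$ and masses $|\Sigma_v\cap\partial\Sigma|$. The counting function of the sequence $(\mu_k)$ is
\[
M=N_{G_\Sigma}+N_{\rm arc},\qquad N_{\rm arc}(\sigma)=\#\{(a,j):\nu_j|a|\le\sigma\}.
\]

\begin{proof}[Proof of Theorem \ref{thm:asym}]
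(i) Given $u$, let $\tilde u$ be the continuous function that equals $u_v$ at the points of $\Sigma_v$ at distance at least $1$ from the necks, and is affine in $t$ elsewhere. Let $f=\tilde u+\sum\phi_a$, where $\phi_a\in\cS_a$ is supported in $|t|\le1$. Then $E(f)\le C(\cE(u)+\sum E(\phi_a))$. Since $w_a>2$, we have $\|u\|_m^2\le2\|f\|^2$. Hence $\sum\|\phi_a\|^2\le2\|f\|^2+2\|\tilde u\|^2\le C\|f\|^2$. As $\nu_j(1)\le C\nu_j$, it follows that $M(\sigma)\le N(C\sigma)$ for all $\sigma$. This is the upper bound.

For the lower bound, put $\sigma=\sigma_k$ and $\tau=\chi^2\sigma$. We may assume that $\tau$ is smaller than a suitable universal constant. Then the second bound of Lemma \ref{lem:rem} is less than $1/(3\sigma)$. We also have $E(\hat u)\ge\cE(u)$ and $\|\hat u\|^2\le2\|u\|_m^2$. Applying \eqref{eq:weyl} to $R_\cG+R_\cS+R_\cZ$ gives
\[
k+1\le N(\sigma)\le N_{G_\Sigma}(6\sigma)+N_{\rm arc}(3\sigma)+2\#\{a:|a|<\tau\}\le M(C\tau).
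\]
The last step uses $cj^2\le\nu_j\le Cj^2$. Hence $\mu_k\le C\chi^2\sigma_k$.

\medskip
(ii) Consider a sequence of surfaces with fixed $\chi$, together with positive numbers $\sigma\to0$. The number of necks is bounded along the sequence. For two sequences of counting functions, write $N_1\approx N_2$ if, for all fixed $0<\alpha<\alpha'$, we eventually have
\[
N_1(\alpha\sigma)\le N_2(\alpha'\sigma)\quad\text{and}\quad N_2(\alpha\sigma)\le N_1(\alpha'\sigma).
\]
It suffices to prove that $N\approx M$ along a subsequence. Indeed, we can apply this to a sequence of counterexamples, with $\sigma=\min\{\sigma_k,\mu_k\}$.

Only arcs with $|a|=O(\sigma)$ contribute to $N_{\rm arc}(\alpha\sigma)$, and for these $w_a\to\infty$. By Lemma \ref{lem:SL}, the counting function $N_\cS$ of the numbers $|a|\nu_j(w_a)$ therefore satisfies $N_\cS\approx N_{\rm arc}$. Put $\Phi=\sum_a\sqrt{\sigma/|a|}$. After passing to a subsequence, we are in one of two cases.

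\medskip
\noindent\textbf{Case 1: $\Phi\to\infty$.} Since $\nu_j/j^2$ converges, there is $c_*>0$ such that $N_{\rm arc}(\alpha\sigma)\sim c_*\sqrt\alpha\,\Phi$ for each $\alpha>0$. The same holds for $M$, because $N_{G_\Sigma}$ is bounded. By Lemma \ref{lem:rem} with $\tau=1/10$, all but a bounded number of the eigenvalues of $R_\cG+R_\cZ$ are $O(1)$. Thus
\[
N_\cS(\alpha\sigma)\le N(\alpha\sigma)\le N_\cS\big((\alpha+o(1))\sigma\big)+O(1).
\]
So $N(\alpha\sigma)\sim c_*\sqrt\alpha\,\Phi$ as well, and $N\approx M$.

\medskip
\noindent\textbf{Case 2: $\Phi$ is bounded.} Now $|a|/\sigma$ is bounded below. Hence $L=O(\log(1/\sigma))$, and $|a|w_a/\sigma\to\infty$ uniformly in $a$. By Lemma \ref{lem:rem}, $\kappa_1(R_\cZ)=o(1/\sigma)$. So $N\approx N_1$, where $N_1$ is the counting function of $E(f)/\|f\|^2$ on the functions $f=\hat u+\sum\phi_a$ with $\phi_a\in\cS_a$.

For such $f$ we have $E(f)=E(\hat u)+\sum E(\phi_a)$. We show that the denominator almost splits too. Let $u^\sharp$ be the step function equal to $u_v$ on $\Sigma_v$. On $\partial_0\Sigma$ we have $f=u^\sharp$, and in the strip $\collar_a$,
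\[
f^2-(u^\sharp)^2-\phi_a^2=(\hat u-u^\sharp)(\hat u+u^\sharp)+2\hat u\phi_a .
\]
Both $\hat u-u^\sharp$ and $\phi_a$ vanish at $t=\pm w_a$. The Cauchy--Schwarz inequality on each half of the strip bounds them by $Ce^{-|t|/2}\sqrt{E(f)/|a|}$. Both $|\hat u|$ and $|u^\sharp|$ are at most $\|u\|_m/\sqrt{2w_a}$ in the strip. Therefore
\[
\Big|\|f\|^2-\|u\|_m^2-\sum_a\|\phi_a\|^2\Big|\le C\sum_a\frac{\|u\|_m\sqrt{E(f)}}{\sqrt{|a|w_a}}\le o(1)\Big(\|u\|_m^2+\frac{E(f)}\sigma\Big).
\]
It follows that $N_1\approx N_{\hat G}+N_\cS$, where $\hat G$ is $G_\Sigma$ with the conductances $\hat c_e$.

Finally, an acyclic flow with divergence $mh$ satisfies $|J_e|\le\sqrt L\,\|h\|_m$ on every edge. By Thomson's principle and \eqref{eq:res}, the Green operators of $\hat G$ and $G_\Sigma$ differ by $O(L)=o(1/\sigma)$ in norm. Hence $N_{\hat G}\approx N_{G_\Sigma}$, and $N\approx M$.
\end{proof}

In the examples below, the surface is given by a pants decomposition whose interior cuffs have length at most $1$. Any other simple closed geodesic in the interior crosses one of these cuffs, so it is longer than $1$ by the Collar Theorem.

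\begin{proof}[Proof of Theorem \ref{thm:opt}]
Both lower bounds follow from Theorem \ref{thm:main}. We construct surfaces that attain them in the limit.

\medskip
(i) Let $n=|\chi|$ and $1\le k\le K$. Glue pairs of pants $P_1,\dots,P_n$ in a row. There remain $n+2=2g+b+p$ free cuffs, at least one on each $P_i$. Since $k+1\le\min\{b,n\}$, we can choose a free cuff on each of $P_1,\dots,P_k,P_n$ to be a boundary component. Of the others, make $b-k-1$ into boundary components and $p$ into cusps, and glue the last $2g$ in pairs.

Let $\varepsilon\to0$. The chosen boundary components of $P_k$ and $P_n$ get equal lengths and the others get length $\sqrt\varepsilon$, so that the total is $L$. The $n-k$ cuffs of the row between $P_k$ and $P_n$ get length $\varepsilon$. All other interior cuffs get length $\varepsilon^2$. Cutting along the latter leaves $k$ components. Cutting along one more cuff leaves $k+1$, all meeting $\partial\Sigma$. Hence $\ell_k=\varepsilon+O(\varepsilon^2)$.

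Consider the functions $u$ that take a constant value $u_i$ on each $P_i$, with $u_i$ affine in $i$ for $k\le i\le n$. They form a space of dimension $k+1$, on which
\begin{gather*}
E(\hat u)\le(1+o(1))\frac{\varepsilon(u_n-u_k)^2}{\pi(n-k)}+O(\varepsilon^2)\max_iu_i^2,\\
\|\hat u\|^2\ge\max\Big\{(1-o(1))\frac L4(u_n-u_k)^2,\ \sqrt\varepsilon\max_iu_i^2\Big\}.
\end{gather*}
Therefore $\sigma_k\le(1+o(1))\,4\ell_k/(\pi(n-k)L)$.

\medskip
(ii) Let $q=\lfloor b/2\rfloor$. Take a pants decomposition in which $q$ pairs of pants each contain two boundary components. As the signature is not $(0,3;0)$, the third cuff of each is an interior curve or a cusp. Give all boundary components length $\beta$. Give the third cuffs that are not cusps length $\varepsilon\le1/\beta$, and all other interior cuffs length $1$. By hyperbolic trigonometry, the common perpendicular $a$ of the two boundary components in each of these pants satisfies
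\[
\sinh\frac{|a|}2=\frac{\cosh(\varepsilon/4)}{\sinh(\beta/2)},
\]
where $\varepsilon$ is replaced by $0$ for a cusp. So there are $q$ arcs of length $(4+o(1))e^{-\beta/2}$.

If $k\le q$, take $\varepsilon=1/\beta$. Then $\ell_k\ge1/\beta$, $j_k=1$ and $\mu_k\le\nu_1|a|$.

If $k>q$, take $\varepsilon=e^{-\beta}$. Cutting along the cuffs of length $\varepsilon$ leaves exactly $b-q\le k$ components that meet $\partial\Sigma$. So $\ell_k\ge1$, and $G_\Sigma$ has $b-q$ eigenvalues of size $O(e^{-\beta})$, counting $\lambda_0$. The definition of $j_k$ gives $b-q+qj_k\ge k+1$. Hence $\mu_k\le\nu_{j_k}|a|$ for large $\beta$.

In both cases, Theorem \ref{thm:asym}(ii) gives $\sigma_k\le(4\nu_{j_k}+o(1))e^{-\beta/2}$.
\end{proof}

\begin{remark}\label{rem:small}
The construction in (i) needs no assumption on $|\chi|-k$. So, for fixed $L$ and every $1\le k\le K$,
\[
\frac4{\pi d_kL}\le\liminf_{\ell_k\to0}\frac{\sigma_k}{\ell_k}\le\frac4{\pi(|\chi|-k)L}.
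\]
The second inequality can be strict when $|\chi|-k$ is small. Attach three pairs of pants to a central one along cuffs of length $\varepsilon$, and give the six boundary components length $L/6$. Then $|\chi|=4$ and $\ell_2=2\varepsilon$. Test functions $\hat u$, with $u$ constant on each pair of pants and with the central value equal to the mean of the other three, give $\sigma_2\le(1+o(1))\,3\varepsilon/(\pi L)$. The lower limit of $\sigma_2/\ell_2$ is therefore at most $3/(2\pi L)$, whereas $4/(\pi(|\chi|-2)L)=2/(\pi L)$. We do not know the smallest number that can replace $10^6$.
\end{remark}

\end{document}
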